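# Edge-isoperimetric stability in the discrete cube: the constant 4 and the optimal modulus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ellis, Keller and Lifshitz proved that a subset of the discrete cube whose edge boundary exceeds the minimum by $l$ differs from an extremal set in at most $Kl$ points. Their method gives $K=2^{360}$, and they conjectured that the best constant is $2$. We prove the theorem with $K=4$, and with $K=2$ for sets whose size is a power of two. We also determine the largest possible distance from an extremal set, for every size and every $l$, up to absolute constant factors and rounding.

## 1. Introduction

We identify the vertices of the cube $Q_n$ with the subsets $x\subseteq[n]$, and also with the integers $\sum_{i\in x}2^{i-1}$. Let $L_m=\{0,\dots,m-1\}$. A *segment* is the image of some $L_m$ under an automorphism of $Q_n$. All logarithms are to base 2.

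The theorem of Harper, Lindsey, Bernstein and Hart [1] states that the edge boundary of any $A\subseteq Q_n$ satisfies $|\partial A|\ge|\partial L_{|A|}|$. Put
$$\operatorname{exc}(A)=|\partial A|-|\partial L_{|A|}|,\qquad \operatorname{dist}(A)=\min\{|A\triangle G|: G\text{ a segment},\ |G|=|A|\}.$$

### Previous results

Friedgut, Kalai and Naor [2] proved stability for $|A|=2^{n-1}$. Ellis [3] obtained a sharp bound when $|A|$ is a power of two and $\operatorname{exc}(A)/|A|$ is below a small absolute constant. Keevash and Long [4] and Keller and Lifshitz [5] approximated sets of larger excess by unions of subcubes.

For arbitrary sizes, the best result I know is that of Ellis, Keller and Lifshitz [6]:
$$\operatorname{dist}(A)\le K\operatorname{exc}(A).$$
Their proof gives $K=2^{6\cdot2^{360}}$, and they note that this can be reduced to $2^{360}$. They showed that $K\ge2$ is necessary: two squares in $Q_4$ sharing one vertex have excess 2 and distance 4. They conjectured that $K=2$ suffices. They also asked for the behaviour of
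$$S(n,m,l)=\max\{\operatorname{dist}(A):A\subseteq Q_n,\ |A|=m,\ \operatorname{exc}(A)\le l\}.$$

### New results

**Theorem 1.** Every $A\subseteq Q_n$ satisfies $\operatorname{dist}(A)\le4\operatorname{exc}(A)$.

For many sizes a linear bound is not of the right order. The right order depends on the binary expansion of $m$. Let $I_j$ be the distance from $m$ to the nearest multiple of $2^j$. Then
$$0=I_0\le I_1\le\dots\le I_n=\min(m,2^n-m),\qquad I_j\le2^{j-1}.$$
The set $L_m$ has exactly $I_j$ boundary edges in direction $j$.

**Theorem 2.** Let $0<m<2^n$ and $l>0$, and put
$$\Phi=\max_{1\le j\le n}\ \min\Big\{I_j,\ \frac{l}{\log(2+I_j/l)}\Big\}.$$

- **(a)** $\lfloor\Phi/16\rfloor\le S(n,m,l)\le20\,\Phi$.
- **(b)** If $I_j>16l$, then $S(n,m,l)\le 2I_{j-1}+l/\log(I_j/(16l))$.
- **(c)** If $n,m,l,j$ vary so that $\lambda=\log(I_j/l)\to\infty$ and $I_{j-1}+1=o(l/\lambda)$, then $S(n,m,l)=(1+o(1))\,l/\lambda$.

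I do not prove the conjecture $K=2$ in general. Towards it, I prove the following.

**Theorem 3.**

- **(a)** If $|A|$ is a power of two, then $\operatorname{dist}(A)\le2\operatorname{exc}(A)$.
- **(b)** If the conjecture is false, it has a counterexample with $|A|\le2^{n-1}$ and $\operatorname{exc}(A)\ge|A|/4$.

### Method and credit

We first show that any set can be compressed to a segment in steps no larger than its excess. For small excess, these steps cannot cross certain barriers, and this gives a reduction with the optimal constant 2. For large excess we use a new explicit estimate for the intersection of a set with a subcube.

The idea of combining a gap with small modifications comes from [6]. The compressions are Daykin's [7]. The edge counts in Lemma 6 and the entropy recursion in Lemma 11 are of the kind used in [3]. Lemma 12 is a standard type of estimate for the Takagi function; see [8]. The only external theorem used is the isoperimetric inequality.

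## 2. Preliminaries

Subcubes are segments, complements of segments are segments, and a segment of a subcube is a segment of $Q_n$. Every segment belongs to a chain of segments of all sizes $0,\dots,2^n$.

Let $e(A)$ be the number of edges inside $A$, and let $w(i)$ be the number of ones in the binary expansion of $i$. Put $E(m)=e(L_m)=\sum_{i<m}w(i)$. The isoperimetric inequality says that $e(A)\le E(|A|)$. We work with
$$\delta(A)=E(|A|)-e(A)=\tfrac12\operatorname{exc}(A),\qquad d(A)=\tfrac12\operatorname{dist}(A).$$
Thus $d(A)$ is the minimum of $|A\setminus G|=|G\setminus A|$ over segments of size $|A|$. Both quantities are invariant under automorphisms and complementation.

Extending or shortening a nearest segment gives
$$d(A)\le d(A')+|A\triangle A'|\quad\text{if }A'\subseteq A\text{ or }A'\supseteq A.\tag{1}$$
If $|A|=m$ and $C$ is a subcube, then
$$m-d(A)\ge|A\cap C|\min(1,m/|C|).\tag{2}$$
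To see this, extend $C$ to a segment of size $m$ if $|C|\le m$. Otherwise, average over the translates within $C$ of a segment of $C$ of size $m$.

For $N=2^k$ and $0\le x\le N$, the formula for $E$ gives
$$E(N+x)=E(N)+E(x)+x,\qquad E(N-x)=E(N)+E(x)-kx.\tag{3}$$
Define
$$\Theta(u,v)=E(u+v)-E(u)-E(v),\qquad g_m(s)=\Theta(s,m-s)-s.$$
The isoperimetric inequality for $(L_u\times\{0\})\cup(L_v\times\{1\})$ gives
$$\Theta(u,v)\ge\min(u,v).\tag{4}$$
In particular, $g_m(s)\ge0$ for $s\le m/2$.

**Lemma 4.** Let $m=N+r$, where $N=2^k$ and $0\le r\le N$.

- **(a)** If $0\le s\le r$, then $g_m(s)=\Theta(s,r-s)$.
- **(b)** If $N\ge2$ and $r\le s\le N/2$, then $g_m(s)=\Theta(s-r,N/2-s)$.

*Proof.* In (a), equation (3) gives $E(m)-E(m-s)=E(r)-E(r-s)+s$. In (b), it gives
$$E(m)-E(m-s)=E(r)+r-E(s-r)+k(s-r),$$
$$E(s)-E(r)=E(N/2-s)-E(N/2-r)+(k-1)(s-r).$$
Substitute these into the definition of $g_m$. ∎

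Let $\kappa(\ell)=\max_P\min(P,\ell-P)$, where $P$ ranges over $1,2,4,\dots$. Then $\kappa(\ell)\le\ell/2$. For a power of two $N\ge4$, taking $P=N/4$ gives
$$\kappa(\ell)\ge N/4-(N/2-\ell)_+,\tag{5}$$
where $x_+=\max(x,0)$.

**Lemma 5.** If $u+v=\ell$ and $|u-v|\le\kappa(\ell)$, then $\Theta(u,v)\ge\kappa(\ell)$.

*Proof.* Write $\kappa=\kappa(\ell)=\min(P,\ell-P)$ and let $u\le v$, so that $2u\ge\ell-\kappa$. By (4) we may assume $u<\kappa$.

If $\ell\le2P$, then $\ell=P+\kappa$ and $2u\ge P\ge\kappa$. Lemma 4(a) gives
$$\Theta(u,v)=u+\Theta(u,\kappa-u)\ge\min(2u,\kappa)=\kappa.$$

If $\ell=2P+x$ with $x>0$, then $\kappa=P$ and $2u\ge P+x$, so $x<u<P$. Lemma 4(b) gives
$$\Theta(u,v)=u+\Theta(u-x,P-u)\ge\min(2u-x,P)=P.\qquad∎$$

**Lemma 6 (trimming and filling).** Let $|A|=m$, let $C$ be a subcube, and put $s=|A\setminus C|$. Let $q$ be the number of edges between $A\cap C$ and $A\setminus C$.

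- **(a)** We have $q\le s$ and $\delta(A)\ge\delta(A\cap C)+g_m(s)+(s-q)$.
- **(b)** If $s\le|C|$, then $\delta(A)\ge\delta(A\cup C)+g_m(s)$.

*Proof.* A vertex outside $C$ has at most one neighbour in $C$, so $q\le s$. Part (a) now follows from $e(A)\le e(A\cap C)+E(s)+q$.

For (b), let $|C|=N=2^k$ and $h=|C\setminus A|$, so that $N-h=m-s$. At least $kh-E(h)=E(N)-E(m-s)$ edges of $C$ meet $C\setminus A$. Hence
$$e(A\cup C)\ge e(A)+E(N)-E(m-s).$$
Subtract this from $E(|A\cup C|)=E(N)+E(s)+s$. ∎

## 3. Compressing in small steps

**Lemma 7.** For every $A\subseteq Q_n$ there are sets $A=A^0,A^1,\dots,A^q$ of equal size such that $A^q$ is a segment and, for each $i<q$,
$$\delta(A^{i+1})\le\delta(A^i),\qquad |A^i\setminus A^{i+1}|\le\delta(A^i).$$
In particular, $A$ is a segment if $\delta(A)=0$.

*Proof.* Let $m=|A|$, and let $b_i$ be the number of members of $A$ containing $i$. Call $\sum_i2^{i-1}b_i$ the *weight* of $A$. We induct on the least weight of an automorphic image of $A$, and we may assume that $A$ attains it. Then $m/2\ge b_1\ge\dots\ge b_n$.

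Suppose $A\ne L_m$. It suffices to find a set $A^*$ of size $m$ and smaller weight with $e(A^*)\ge e(A)$ and $|A\setminus A^*|\le\delta(A)$.

*Case 1: $A$ is not closed under taking subsets.* In some coordinate, the lower and upper sections $A_0,A_1$ satisfy $u=|A_1\setminus A_0|>0$. Replace them by $A_0\cup A_1$ and $A_0\cap A_1$. This moves $u$ points and lowers the weight. It does not decrease $e$, because $e(X\cup Y)+e(X\cap Y)\ge e(X)+e(Y)$. Finally,
$$e(A)\le E(|A_0|)+E(|A_1|)+|A_1|-u.$$
Since $|A_1|\le|A_0|$, inequality (4) gives $u\le\delta(A)$.

*Case 2: $A$ is a down-set.* For $j\in[n]$ and $V\subseteq[j-1]$, let
$$Z(j,V)=\{z\subseteq[n]\setminus(V\cup\{j\}):\ z\cup\{j\}\in A,\ z\cup V\notin A\}.$$
Some $Z(j,V)$ is nonempty. Indeed, choose $x\in A$ and $y\notin A$ with $y<x$, and take $j=\max(x\triangle y)$, $V=y\setminus x$ and $z=x\cap y$.

Choose a nonempty $Z=Z(j,V)$ with $|V|$ minimal. Since $A$ is a down-set, $V\neq\emptyset$. Form $A^*$ by replacing $z\cup\{j\}$ with $z\cup V$ for every $z\in Z$. This lowers the weight. We check that $A^*$ is a down-set.

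- Let $z\cup\{j\}$ be a removed point, and suppose an upper neighbour $z\cup\{i,j\}$ lies in $A$. If $i\in V$, then $z\cup\{i\}\in Z(j,V\setminus\{i\})$, contrary to minimality. So $i\notin V$. Then $z\cup\{i\}\in Z$, and this neighbour is removed too.
- Let $z\cup V$ be an added point. For $i\in V$, the set $z\cup(V\setminus\{i\})$ lies in $A$ by minimality, and it is not removed. For $i\in z$, we have $(z\setminus\{i\})\cup\{j\}\in A$, so $(z\setminus\{i\})\cup V\in A^*$.

A down-set $B$ has $e(B)=\sum_{x\in B}|x|$. Hence $e(A^*)=e(A)+(|V|-1)|Z|\ge e(A)$. If $|V|\ge2$, this also gives $|Z|\le\delta(A)$.

It remains to treat $V=\{i\}$. For $T\subseteq\{i,j\}$, let $A_T=\{z\subseteq[n]\setminus\{i,j\}:z\cup T\in A\}$ and $a_T=|A_T|$. Since $b_i\ge b_j$, we have $a_\emptyset\ge a_i\ge a_j\ge a_{ij}$. Counting edges, and applying (4) three times, we get
$$e(A)\le\sum_TE(a_T)+a_i+a_j+2a_{ij},$$
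$$E(m)\ge\sum_TE(a_T)+a_{ij}+a_j+\min(a_\emptyset+a_{ij},\,a_i+a_j).$$
Therefore $\delta(A)\ge\min(a_\emptyset-a_i,\,a_j-a_{ij})$. The set $Z=A_j\setminus A_i$ lies in both $A_\emptyset\setminus A_i$ and $A_j\setminus A_{ij}$, so $|Z|\le\delta(A)$. ∎

## 4. Small excess

For $N=2^k$ with $k<n$, define the following minima over subcubes:
$$t_N(A)=\min_{|C|=2N}|A\setminus C|,\qquad h_N(A)=\min_{|C|=N}|C\setminus A|.$$
Both vanish for segments of size between $N$ and $2N$.

**Lemma 8 (barriers).** Let $|A|=N+r$ with $0\le r\le N$.

- **(a)** If $\delta(A)<\kappa(r)$, then $t_N(A)\le\delta(A)$.
- **(b)** If $N\ge2$, $r\le N/2$ and $\delta(A)<\kappa(N/2-r)$, then $h_N(A)\le\delta(A)$.

*Proof.* Take the sequence of Lemma 7. In (a), put $\ell=r$ and $x_i=t_N(A^i)$. In (b), put $\ell=N/2-r$ and $x_i=h_N(A^i)$. Write $\kappa=\kappa(\ell)$.

Whenever $x_i\le\ell$, Lemmas 4 and 6(a) give
$$\Theta(x_i,\ell-x_i)\le\delta(A^i)<\kappa.$$
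By Lemma 5, no $x_i$ lies in $[(\ell-\kappa)/2,(\ell+\kappa)/2]$. We have $x_q=0$ and $|x_i-x_{i+1}|\le\delta(A)<\kappa$, so every $x_i$ lies below this interval. Thus $x_0<\ell/2$, and (4) gives $x_0\le\Theta(x_0,\ell-x_0)\le\delta(A)$. ∎

Each barrier alone may be low. The next lemma combines them into a barrier of height $N/4$ for every $r$.

**Lemma 9.** Let $|A|=m=N+r$ with $0\le r\le N$, and put $r'=N/2-r$. If $0<\delta(A)<N/4$, then
$$t_N(A)\le r/2\quad\text{or}\quad h_N(A)\le r'/2.\tag{6}$$

*Proof.* The hypothesis forces $N\ge8$. If $r\ge N/2$, then (5) and Lemma 8(a) give $t_N(A)<N/4\le r/2$. So assume $r<N/2$.

Suppose (6) fails. Replace $A$ by the last set in the sequence of Lemma 7 for which (6) fails, and write $t,h,\delta$ for its parameters. The next set satisfies (6) and is reached by moving fewer than $N/4$ points. Thus $\delta<N/4$, $t>r/2$, $h>r'/2$, and at least one of the following two implications has a true hypothesis:
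$$t\le r/2+N/4\ \Longrightarrow\ h\le\delta-(r-t)_+,\tag{7}$$
$$h\le r'/2+N/4\ \Longrightarrow\ t\le\delta-(r'-h)_+.\tag{8}$$

*Proof of (7).* Let $A'$ be the intersection of $A$ with a subcube attaining $t$.

If $t\le r$, put $x=r-t<t$. Then $|A'|=N+x$. Lemmas 4(a) and 6(a), with (4) and (5), give
$$\delta(A')\le\delta-x<\kappa(N/2-x).$$
By Lemma 8(b), $h\le h_N(A')\le\delta-x$.

If $t>r$, put $y=t-r$. The hypothesis of (7) says that $y\le N/2-t$. We have $|A'|=N-y$, and Lemmas 4(b) and 6(a) give
$$\delta(A')\le\delta-y<\kappa(N/2-y).$$
Apply Lemma 8(a) with $N/2$ in place of $N$. It gives a subcube $C$ of size $N$ with $|A'\setminus C|\le\delta-y$. Hence $h\le|C\setminus A'|=y+|A'\setminus C|\le\delta$.

*Proof of (8).* Let $A''$ be the union of $A$ with a subcube attaining $h$. Then $|A''|=N+s$, where $s=r+h\le m/2\le N$.

If $h\le r'$, then $g_m(s)=\Theta(h,r'-h)\ge r'-h$, because $h>r'/2$. If $h>r'$, we still have $g_m(s)\ge0$. Since $r'-h=N/2-s$, Lemma 6(b) and (5) give
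$$\delta(A'')\le\delta-(r'-h)_+<\kappa(s).$$
By Lemma 8(a), $t\le t_N(A'')\le\delta-(r'-h)_+$.

The conclusion of each of (7) and (8) implies the hypothesis of the other. So both conclusions hold, and
$$h\le\delta-r+t,\qquad t\le\delta-r'+h.$$
Adding these gives $2\delta\ge r+r'=N/2$, a contradiction. ∎

**Proposition 10.** Let $|A|=m=N+r\le2^{n-1}$, where $N=2^k$ and $0<r\le N$. Suppose $0<\delta(A)<N/4$. Then there is a set $A'$ with
$$\delta(A)\ge\delta(A')+\tfrac12|A\triangle A'|$$
such that either $A'\supsetneq A$, or $A'=A\cap C$ for a subcube $C\neq Q_n$.

*Proof.* Note that $n\ge k+2$. Apply Lemma 9.

If $t=t_N(A)\le r/2$, intersect $A$ with a subcube attaining $t$. By Lemmas 4 and 6, this lowers $\delta$ by at least $\Theta(t,r-t)\ge t$.

If $0<h=h_N(A)\le r'/2$, take the union of $A$ with a subcube attaining $h$. This lowers $\delta$ by at least $\Theta(h,r'-h)\ge h$.

In the remaining case $h_N(A)=0$, and we may assume that $A$ contains the subcube $C_0$ of all subsets of $[k]$. Let $B=A\setminus C_0$, so $|B|=r$. For $i>k$, let $B_i=\{x\in B:x\setminus[k]=\{i\}\}$. Choose distinct $i,j>k$ with $|B_i|\le|B_j|$. Put $C=\{x:i\notin x\}$ and $s=|A\setminus C|\le r$.

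The edges between $A\setminus C$ and $A\cap C$ form a matching. Exactly $|B_i|$ of them meet $C_0$, and $|B_i|\le|B_j|\le|B\cap C|=r-s$. The others meet $B\cap C$. So there are at most $2(r-s)$ such edges, and Lemmas 4(a) and 6(a) give
$$\delta(A)-\delta(A\cap C)\ge\min(s,r-s)+(3s-2r)_+\ge s/2.$$
For the last inequality, consider $s\le2r/3$ and $s>2r/3$ separately. ∎

## 5. Finding a subcube

For a nonempty set $A$, put $D(A)=|A|\log|A|-2e(A)$. The next lemma needs no smallness assumption.

**Lemma 11.** We have $D(A)\ge0$, and there is a subcube $C$ with
$$|A\cap C|-\tfrac15|C|\ge\tfrac45|A|-\tfrac34D(A).$$

*Proof.* Let $F(A)$ be the maximum of the left side over subcubes, and let $m=|A|$. We induct on $n$. The case $n=0$ is clear.

Split $A$ along a coordinate into sections $A_0,A_1$ of sizes $(1-p)m$ and $pm$, where $p\le1/2$. If $p=0$, apply induction. Otherwise put $u=|A_1\setminus A_0|$ and
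$$\psi(p)=-p\log p-(1-p)\log(1-p)-2p.$$
Since $e(A)=e(A_0)+e(A_1)+pm-u$, we have
$$D(A)=D(A_0)+D(A_1)+2u+m\psi(p).\tag{9}$$
The function $\psi$ is concave and vanishes at $0$ and $1/2$. Also $\psi(5/18)=0.2968\ldots>8/27$. Therefore
$$\tfrac34\psi(p)\ge\begin{cases}\frac45p&\text{if }0\le p\le\frac5{18},\\[2pt] \frac12-p&\text{if }\frac5{18}\le p\le\frac12.\end{cases}\tag{10}$$
In particular $D(A)\ge0$.

If $p\le5/18$, then induction, (9) and (10) give
$$F(A)\ge F(A_0)\ge\tfrac45(1-p)m-\tfrac34D(A_0)\ge\tfrac45m-\tfrac34D(A).$$

If $p\ge5/18$, let $C_i$ attain $F(A_i)$. The two subcubes $C_i\times\{0,1\}$ show that
$$F(A)\ge2F(A_0)-|A_0\setminus A_1|,\qquad F(A)\ge2F(A_1)-u.$$
Here $|A_0\setminus A_1|=u+(1-2p)m$. Averaging the two bounds and using induction, (9) and (10), we get
$$F(A)\ge F(A_0)+F(A_1)-u-(\tfrac12-p)m\ge\tfrac45m-\tfrac34D(A).\qquad∎$$

**Lemma 12.** If $N=2^k\le m\le2N$, then $m\log m-2E(m)\le\frac9{16}N$.

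*Proof.* Let $\beta_k(r)=kr-2E(r)$, the size of the boundary of $L_r$ in $Q_k$. We claim that
$$\beta_k(r)\le\min\{2N/3,\ N/3+r,\ 4N/3-r\}\qquad(0\le r\le N).$$
This is clear for $k=0$. Both sides are symmetric under $r\mapsto N-r$. For $r\le N/2$, induction gives $\beta_k(r)=r+\beta_{k-1}(r)\le r+\min\{N/3,\,2N/3-r\}$, which proves the claim.

Write $m=N(1+x)$. By (3) and the claim,
$$\frac{m\log m-2E(m)}N\le(1+x)\log(1+x)-2x+\min\{\tfrac23,\tfrac13+x,\tfrac43-x\}.$$
The right side is convex on each third of $[0,1]$. Its values at $0,\frac13,\frac23,1$ are $\frac13$, $0.5533\ldots$, $0.5616\ldots$ and $\frac13$. All are less than $9/16=0.5625$. ∎

## 6. Proofs of Theorems 1 and 3

Fix $K\ge2$, and suppose some set satisfies $d(A)>K\delta(A)$. Choose one with $n$ minimal, and subject to this with $\delta(A)$ minimal. By complementation, assume $m=|A|\le2^{n-1}$. Lemma 7 gives $\delta(A)>0$, so $m\ge2$. Write $m=N+r$ with $N=2^k$ and $0<r\le N$.

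Suppose $\delta(A)<N/4$, and take $A'$ from Proposition 10. Either $A'$ lies in a proper subcube or $\delta(A')<\delta(A)$. In both cases minimality gives $d(A')\le K\delta(A')$, and then (1) gives $d(A)\le K\delta(A)$. This contradiction shows that
$$\delta(A)\ge N/4.\tag{11}$$
Thus $\operatorname{exc}(A)\ge N/2\ge m/4$. Taking $K=2$ proves **Theorem 3(b)**.

### Proof of Theorem 1

Take $K=4$ and the minimal counterexample above. We first note that
$$|A\setminus C|>4r/5\quad\text{for every subcube }C\ne Q_n.\tag{12}$$
Indeed, if $s=|A\setminus C|\le4r/5$, then $g_m(s)\ge\min(s,r-s)\ge s/4$. Minimality, (1) and Lemma 6(a) would then give $d(A)\le4\delta(A\cap C)+s\le4\delta(A)$.

Now take $C$ from Lemma 11, and put
$$\rho=\frac rN,\qquad f=\frac{m-d(A)}N,\qquad a=\frac{|A\cap C|}N,\qquad c=\frac{|C|}N.$$
By (11), $d(A)>N$, so $0\le f<\rho\le1$. Lemma 12 and the inequality $2\delta(A)<d(A)/2$ give
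$$D(A)/N\le\tfrac9{16}+\tfrac12(1+\rho-f).$$
Lemma 11 now yields
$$a\ \ge\ \frac c5+\frac1{320}+\frac{17}{40}\rho+\frac38f\ >\ \frac{c+4f}5.\tag{13}$$

If $|C|\le m$, then $a\le f$ by (2). Also $a\le c$, and this contradicts (13). So $|C|>m$, and $c\ge2$ is a power of two. By (2) and (13),
$$f\ge\frac{(1+\rho)a}c\ge\frac{(1+f)(c+4f)}{5c}.\tag{14}$$

- If $c=2$, then (14) gives $2f^2-2f+1\le0$, which is impossible.
- If $c\ge8$, then (13) gives $a>\frac85+\frac{17}{40}\rho>1+\rho$, which contradicts $|A\cap C|\le m$.
- If $c=4$, then (14) gives $f^2-3f+1\le0$, so $f>1/3$. Using $\rho>f$ in (13), we get
$$a>\tfrac45+\tfrac15\rho+\tfrac35f>1+\tfrac15\rho.$$
Thus $|A\setminus C|<4r/5$, and (12) forces $C=Q_n$. Then $a=1+\rho$, and (14) gives $f\ge(1+\rho)^2/4\ge\rho$. This contradicts $f<\rho$.

So no counterexample exists. ∎

### Proof of Theorem 3(a)

Let $m=|A|$ be a power of two, and suppose $d=d(A)$ and $\delta=\delta(A)$ satisfy $d>2\delta$. Then $1\le\delta<m/2$, so $m\ge4$. Since $D(A)=2\delta$, Lemma 11 gives a subcube $C$ with
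$$a:=|A\cap C|\ge\tfrac15|C|+\tfrac45m-\tfrac32\delta.$$
If $|C|\le m$, then $|C|\ge a$ and (2) give $d\le m-a\le15\delta/8$. If $|C|\ge4m$, then $a\le m$ forces $\delta\ge2m/5$, while $a>|C|/5$ and (2) give $d<4m/5$. Both are contradictions.

So $|C|=2m$. Put $s=m-a$. Then $s\le\frac32\delta-\frac15m$, and (2) gives $2\delta<d\le(m+s)/2$. Together these give $s<7m/25$.

Let $s'=\min(s,m/2-s)$. Two applications of Lemma 4(a) give
$$g_m(s)=\Theta(s',m/2-s')=s'+\Theta(s',m/4-s')\ge\min(2s',m/4)=\min(2s,m/4).$$
By Lemma 6(a),
$$\delta':=\delta(A\cap C)<(m+s)/4-\min(2s,m/4).$$

We claim that $\delta'=0$ or $\delta'<\kappa(m/2-s)$. If $s\le m/8$, then $\delta'<m/4-s$, and (5) applies. If $s>m/8$, then $\delta'<7m/100$. In this case $\delta'>0$ forces $m\ge16$, and $P=m/8$ gives $\kappa(m/2-s)>9m/100$. This proves the claim.

Lemma 7 or Lemma 8(a) now gives $t_{m/2}(A\cap C)\le\delta'$. Hence
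$$d\le s+\delta'\le2g_m(s)+\delta'\le2\delta,$$
a contradiction. ∎

## 7. Proof of Theorem 2

**Lemma 13.** Let $|A|=m$ and $\Delta=\operatorname{dist}(A)$. If $1\le j\le n$ and $\Delta>2I_{j-1}$, then
$$\operatorname{exc}(A)\ge(\Delta-2I_{j-1})\log\frac{2^{j-1}}{4\Delta}.$$

*Proof.* We may assume that the logarithm is positive. Put $r=I_{j-1}$ and $d=\Delta/2>r$. After complementing if necessary, $m=M+r$ with $M$ a multiple of $2^{j-1}$. Since $r<d\le m$, we have $M>0$. Therefore
$$w(M-1)\ge w(M)+j-2,\qquad E(m)=E(M)+r\,w(M)+E(r).$$

Let $G$ be a nearest segment to $A$, and let $G^*\subseteq G$ be a segment of size $M$. Put $y=|G^*\setminus A|$. Then $|A\setminus G^*|=y+r$ and $d-r\le y\le d$.

Apply the isoperimetric inequality to $G^*$ with one point added or removed. It shows that each point outside $G^*$ has at most $w(M)$ neighbours in $G^*$, and that each point of $G^*$ has at least $w(M-1)$. Hence
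$$e(A)\le E(M)-y\,w(M-1)+E(y)+(y+r)\,w(M)+E(y+r),$$
and so
$$\delta(A)\ge(j-2)y-\big(E(y)+E(y+r)-E(r)\big).$$

Choose $i$ with $\Delta\le2^i<2\Delta$. Then $y+r\le2^i$, and (3) gives
$$E(y)+E(y+r)-E(r)=iy-\Theta(y,2^i-y-r)\le iy.$$
Thus $\delta(A)\ge y(j-2-i)\ge(d-r)\log\big(2^{j-1}/(4\Delta)\big)$. ∎

### Upper bounds

Let $\operatorname{exc}(A)\le l$ and $\Delta=\operatorname{dist}(A)>0$. By Theorem 1, $\Delta\le4l$. Since $I_j\le2^{j-1}$, Lemma 13 gives
$$l\ge(\Delta-2I_{j-1})\log\frac{I_j}{16l}\qquad\text{whenever }\Delta>2I_{j-1}\text{ and }I_j>0.\tag{15}$$
This proves (b), and hence the upper bound in (c).

For (a), choose the least $j$ with $I_j\ge\Delta/4$. It exists because $\Delta\le2I_n$. Then $I_{j-1}<\Delta/4$, so (15) gives $I_j/l\le16\cdot4^{l/\Delta}$. Using $\Delta\le4l$ again,
$$\log(2+I_j/l)\le\log18+2l/\Delta\le20\,l/\Delta.$$
Together with $\Delta\le4I_j$, this gives $\Delta\le20\,\Phi$.

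### Lower bounds

**Lemma 14.** Suppose $I_j>I_{j-1}$, and let $x$ be an integer with $1\le x\le I_j/2$. There is a set $A\subseteq Q_n$ of size $m$ with
$$\operatorname{exc}(A)\le2x\log\frac{8I_j}x,\qquad \operatorname{dist}(A)\ge\max\big\{x,\ \min(2x,\ I_j-I_{j-1}-2x)\big\}.$$

*Proof.* The hypothesis gives $I_j=2^{j-1}-I_{j-1}\ge2^{j-2}$.

Partition $Q_n$ into blocks by fixing the coordinates above $j$. All blocks but one lie inside $L_m$ or outside it. Identify the exceptional block with $Q_{j-1}\times\{0,1\}$. The boundary edges of $L_m$ in direction $j$ are the edges $\{z\}\times\{0,1\}$, where $z$ runs over an initial or a final interval of $Q_{j-1}$ of length $I_j$. Each has its lower end in $L_m$.

Let $Z$ consist of the first $x$ or the last $x$ points of $Q_{j-1}$, respectively. Put $A=L_m\triangle(Z\times\{0,1\})$, so that $|A|=m$.

The number of boundary edges between blocks is unchanged, because all other blocks are full or empty. Inside the exceptional block, the boundary grows by at most $2\beta_{j-1}(x)$. Counting the boundary edges of $L_x$ by direction gives
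$$\beta_{j-1}(x)\le\sum_{i=1}^{j-1}\min(x,2^{i-1})\le x(j+1-\log x)\le x\log(8I_j/x).$$
This proves the bound on the excess.

Let $G$ be any segment of size $m$. Its boundary edges in direction $j$ all point the same way. The set $A$ has $x$ such edges pointing one way and $I_j-x\ge x$ pointing the other way. So $|A\triangle G|\ge x$.

Finally, let $\sigma(X)$ be the absolute difference between the sizes of the two sections of $X$ in direction $j$. Then $\sigma(A)=I_j-2x$. On the other hand $\sigma(G)\in\{I_1,\dots,I_n\}$, so $\sigma(G)\ge I_j$ or $\sigma(G)\le I_{j-1}$. The remaining bound follows from $|A\triangle G|\ge|\sigma(A)-\sigma(G)|$. ∎

For the lower bound in (a), we may assume $x=\lfloor\Phi/16\rfloor\ge1$. Let $j$ be the least index attaining $\Phi$. Then $I_j>I_{j-1}$ and $x\le I_j/16$. Also
$$x\le\frac{l}{16\log(2+I_j/l)}\le\frac l{16}.$$
The function $x\mapsto x\log(8l/x)$ is increasing on $(0,l/16]$, so
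$$2x\log\frac{8I_j}x=2x\log\frac{I_j}l+2x\log\frac{8l}x\le\frac l8+\frac{7l}8=l.$$
Lemma 14 gives $S(n,m,l)\ge x$.

For the lower bound in (c), fix $0<\varepsilon<1$ and take $x=\lfloor(1-\varepsilon)l/(2\lambda)\rfloor$, which tends to infinity. Both $x$ and $I_{j-1}$ are $o(I_j)$, and $\log(8I_j/x)=\lambda+O(\log\lambda)$. So Lemma 14 eventually gives a set of excess at most $l$ and distance at least $2x=(1-\varepsilon-o(1))\,l/\lambda$. Letting $\varepsilon\to0$ completes the proof of Theorem 2. ∎
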